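# $t$-coherence vs. condensation: When does stiffness yield the Gross-Pitaevskii equation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gertjerenken and Holthaus have built a candidate for the macroscopic wave function of a forced Bose gas by comparing the evolution of $N$ particles with that of $N-1$. They argued that it obeys the Gross-Pitaevskii equation whenever the evolution is maximally stiff, or $t$-coherent. We settle this proposal for a trapped three-dimensional gas in the Gross-Pitaevskii limit, admitting all repulsive radial interactions of finite range and all initial states with bounded energy per particle. We first prove that all multi-time correlation functions of the field converge to those of a classical ensemble. It follows that condensed states are $t$-coherent, and that the candidate then reproduces the Gross-Pitaevskii solution together with its phase. In general, however, the criterion fails: $t$-coherence leads to a modified equation containing three static fields, and there are $t$-coherent states for which no choice of phase restores the Gross-Pitaevskii equation. The criterion becomes correct once stability is demanded. For any prescribed pulse shape, $t$-coherence under all sufficiently weak additional pulses is equivalent to complete Bose-Einstein condensation.

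## I. Introduction and Overview

The system studied here is a dilute gas of $N$ spinless bosons, trapped in three dimensions and driven during an arbitrary, fixed interval $[0,T]$. In units with $\hbar=2m=1$, its Hamiltonian acts on the $n$-particle sector of Fock space as

$$
H(t)=\sum_{j=1}^n\big[-\Delta_j+|x_j|^2+W(x_j,t)\big]+\sum_{j<k}v_N(x_j-x_k),\qquad v_N(x)=N^2v(Nx), \tag{1}
$$

with the same $v_N$ in all sectors. The interaction $v$ is measurable, radial and of finite range. It takes values in $[0,\infty]$, so hard spheres are allowed. We denote its scattering length by $a$ and put $g=8\pi a$.

The real potential $W$ comprises the drive and any static deformation of the trap. It may be arbitrarily strong. We only require $t\mapsto W(\cdot,t)$ to be continuously differentiable with values in $C_b^1(\mathbb R^3)$, the bounded functions with bounded continuous gradient. We write $H^0$ for the Hamiltonian with $W=0$, and $h_0=-\Delta+|x|^2$.

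We ask which property of the many-body evolution guarantees a macroscopic wave function obeying the Gross-Pitaevskii equation

$$
i\partial_tu_t=\big(h_0+W+g|u_t|^2\big)u_t . \tag{2}
$$

Gertjerenken and Holthaus [1,2], developing an idea of Lifshitz and Pitaevskii [3], have proposed the following answer. Remove a particle at $x$ from the initial state $\Psi_N$, let the remainder evolve, and compare the outcome with the state obtained by removing the particle after the evolution. With the propagator $U(t)$ and the Heisenberg field $\hat\psi_{\rm H}(x,t)=U^\dagger(t)\hat\psi(x)U(t)$, let

$$
G_N(x,t)=\frac1N\big\langle\hat\psi(x)\Psi_N,\hat\psi_{\rm H}(x,t)\Psi_N\big\rangle,\qquad
\rho_N(x,t)=\frac1N\big\|\hat\psi_{\rm H}(x,t)\Psi_N\big\|^2 . \tag{3}
$$

Their candidate amplitude, which contains a free phase $\gamma(x)$, and their stiffness are

$$
\Phi_N(x,t)=e^{-i\gamma(x)}\frac{G_N(x,t)}{\sqrt{\rho_N(x,0)}},\qquad
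|R_N(x,t)|=\frac{|G_N(x,t)|}{\sqrt{\rho_N(x,0)\rho_N(x,t)}}\le1 . \tag{4}
$$

The principal conclusion of Ref. [1] is that, for large $N$, maximum stiffness makes $\Phi_N$ a solution of Eq. (2). The derivation contains two steps which its authors mark as uncontrolled, and which they test numerically for a two-mode model. To give the claim a precise meaning we introduce the defect

$$
\mathcal D_N=\int_0^T\!dt\int\!dx\,\Big(\sqrt{\rho_N(x,0)\rho_N(x,t)}-|G_N(x,t)|\Big), \tag{5}
$$

a weighted integral of $1-|R_N|$ which remains defined where the densities vanish. The evolution will be called *$t$-coherent* if $\mathcal D_N\to0$.

The rigorous derivations of Eq. (2) do not decide the matter. They propagate equal-time density matrices of condensed states [4–7], with time-dependent forcing in Ref. [5] and with hard spheres in the preprint [8], or they approximate specially prepared states in norm [9]. Mixtures of condensates have been treated through the hierarchy of equal-time density matrices [10]. But $G_N$ compares two different particle-number sectors, and a test of the criterion must cover states that are not condensed.

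For mean-field interactions more is known, both for coherent states [11] and for general states [12]. Time-dependent correlations of Gibbs states have been derived in one dimension [13], and recently for Hartree interactions in two and three dimensions [14]. None of these works covers the scaling (1), in which short-range correlations determine $g$. We are not aware of an earlier multi-time limit for general states in this scaling, or of a result deducing condensation from stiffness.

Our only assumption on the normalized $N$-particle initial states is

$$
\langle\Psi_N,H^0\Psi_N\rangle\le EN \tag{6}
$$

with $E$ independent of $N$. Since $h_0$ has compact resolvent, all normalized reduced density matrices converge in trace norm along a subsequence, to which we pass. By the quantum de Finetti theorem [15],

$$
\varrho_N^{(k)}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\nu(u),\qquad k=1,2,\dots, \tag{7}
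$$

for a unique phase-invariant probability measure $\nu$ on normalized orbitals. The state is *condensed* if the largest eigenvalue of $\varrho_N^{(1)}$, the condensate fraction [16], tends to one. Equivalently, $\nu$ is carried by a single circle $\{e^{i\alpha}\varphi\}$. This is the asymptotic form of the $N$-coherence of Ref. [1], and it holds for trapped ground states [17].

The paper is organized as follows. In Sec. II we determine the limit of all multi-time correlation functions (Statement A). Section III applies this to stiffness:

* Condensed states are $t$-coherent, and $\Phi_N$ yields the solution of Eq. (2) including its phase (Statement B).
* General $t$-coherent states obey a different equation (Statement C), and can violate Eq. (2) for every $\gamma$ (Statement D).
* $t$-coherence which survives weak pulses is equivalent to condensation (Statement E).

Each statement is displayed at the end of its proof. Section IV discusses the scope of the results.

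## II. The field operator in the Gross-Pitaevskii limit

### A. The classical flow

Let $\Sigma$ be the space with norm $\|u\|_\Sigma^2=\langle u,h_0u\rangle$. It embeds in $L^6$, and compactly in $L^2$. Let $e_m$ be the eigenfunctions of $h_0$, with eigenvalues $\epsilon_m$ in increasing order. On an interval $I=[t_1,t_2]$ with $|I|\le1$, solutions of $i\partial_t\phi=h_0\phi+\phi_1+\phi_2$ satisfy the Strichartz estimate [18]

$$
\|\phi\|_I:=\|\phi\|_{L^\infty_tL^2_x}+\|\phi\|_{L^4_tL^3_x}
\le C\big(\|\phi(t_1)\|_2+\|\phi_1\|_{L^1_tL^2_x}+\|\phi_2\|_{L^{4/3}_tL^{3/2}_x}\big). \tag{8}
$$

We need two standard consequences.

*Existence and analyticity.* Conjugation with $e^{-ith_0}$ turns $\nabla$ and $x$ into linear combinations of each other. In the norm $\|\nabla u\|_I+\|xu\|_I$, Eq. (8) and Hölder's inequality therefore bound the cubic term of Duhamel's formula, as a trilinear map, by $C|I|^{1/2}$. The linear term containing $W$ is bounded by $C|I|\sup(|W|+|\nabla W|)$. Contraction gives a local solution whose lifetime and size in $\Sigma$ are controlled by this supremum and $\|u_0\|_\Sigma$ alone. Conservation of the norm and the energy balance

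$$
\frac d{dt}\Big[\|u_t\|_\Sigma^2+\int\Big(W|u_t|^2+\frac g2|u_t|^4\Big)\Big]=\int\partial_tW\,|u_t|^2 \tag{9}
$$

extend the solution to $[0,T]$.

We write $u_t=S_tu_0$. It depends continuously on $t$, $u_0$ and $W$. The contraction map is a real polynomial in the solution, the initial datum and $W$. The analytic implicit function theorem, applied on finitely many successive intervals, thus shows that $u_t$ is real analytic in $\lambda\in\mathbb R$ when $W=W_0+\lambda W_1$.

*Uniqueness.* Let $u,u'\in L^4_t\Sigma\cap L^\infty_tL^2$ be weak solutions which agree at $t_1$. Their nonlinear terms lie in $L^1_tL^2$, so Duhamel's formula holds. Equation (8) gives

$$
\|u-u'\|_I\le C\big(|I|+\|u\|^2_{L^4_tL^6_x}+\|u'\|^2_{L^4_tL^6_x}\big)\|u-u'\|_I .
$$

The prefactor is below one on all sufficiently short intervals. Hence $u=u'$.

### B. Dressed annihilation operators

Let $q$ and $q_t$ be the quadratic forms of $H^0$ and $H(t)$, and put $\|\Theta\|_*^2=q(\Theta,\Theta)/N$. For hard cores the Hamiltonian acts on the closure of the form domain, and we set $U(t)=1$ on its orthogonal complement.

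Only sectors with $N/2\le n\le2N$ will occur. In these, Bose symmetry and Hardy's inequality give, for $j\ne k$,

$$
\|\Theta\|^2+\|\nabla_j\Theta\|^2+\big\langle\Theta,\big[|x_j-x_k|^{-2}+Nv_N(x_j-x_k)\big]\Theta\big\rangle\le C\|\Theta\|_*^2 . \tag{10}
$$

Throughout, $N$ is large and constants are independent of $N$ and $t$.

Let $f_0$ be the zero-energy scattering solution of $v_N$ [19]. It is radial and nondecreasing, takes values in $[0,1]$, and equals $1-a/(N|x|)$ beyond the range of $v_N$. It obeys $-2\Delta f_0+v_Nf_0=0$ when tested against compactly supported functions of finite energy, and $\int(2|\nabla f_0|^2+v_Nf_0^2)=g/N$.

Choose a smooth, radial, nonincreasing function $\theta$ with $\theta=1$ for $|x|\le1/2$ and $\theta=0$ for $|x|\ge1$. The relation

$$
\Delta\frac{\theta(x/L)}{4\pi|x|}=\eta_L(x)-\delta(x) \tag{11}
$$

defines a smooth, compactly supported function $\eta_L=L^{-3}\eta_1(\cdot/L)$ of integral one. Set $\ell=N^{-2/3}$ and $f=1-\theta(\cdot/\ell)(1-f_0)$. Then $f$ is radially nondecreasing, equals one for $|x|\ge\ell$, and satisfies, in the same weak sense,

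$$
-2\Delta f+v_Nf=\frac gN\eta_\ell,\qquad\int\big(|\nabla f|^2+v_Nf^2\big)\le\frac CN . \tag{12}
$$

Write an $n$-particle configuration as $(x,X)$ with $X=(x_2,\dots,x_n)$. An index $j$ on $f$, $\nabla f$ or $v=v_N$ means evaluation at $x-x_j$. Following Dyson's nearest-neighbor construction [20], put $F=\min_jf_j$. For $\xi$ one of the $e_m$, define

$$
(b\Psi)(X)=\sqrt{n/N}\int dx\,\xi^*(x)F(x,X)\Psi(x,X). \tag{13}
$$

The adjoint $b^\dagger\chi$ is $\sqrt{n/N}$ times the symmetrization of $\xi F\chi$. Constants may depend on $\xi$.

For $F=1$, Eq. (13) would give $N^{-1/2}\hat\psi(\xi)$, where $\hat\psi(\xi)=\int\xi^*\hat\psi$. Since $\int(1-F)^2dx\le CN\ell^3=C/N$, we have in operator norm

$$
\big\|b-N^{-1/2}\hat\psi(\xi)\big\|\le CN^{-1/2}. \tag{14}
$$

Let $\sigma_j$ equal one if $x_j$ is the particle nearest to $x$, and zero otherwise. Almost everywhere, $\nabla_xF=\sum_j\sigma_j\nabla f_j$ and $\nabla_jF=-\sigma_j\nabla f_j$. Together with $F\le f_j$ and Eq. (12), this yields

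$$
\int dx\,\Big(|\nabla_xF|^2+\sum_j|\nabla_jF|^2+\sum_jv_jF^2\Big)\le C
$$

uniformly in $X$. Symmetrization does not increase $q$. The product rule and the Cauchy-Schwarz inequality therefore give

$$
\|b\Psi\|_*\le C\|\Psi\|_*,\qquad\|b^\dagger\chi\|_*\le C\|\chi\|_* . \tag{15}
$$

### C. Equation of motion

Let $\chi$ and $\Psi$ be arbitrary finite-energy vectors with $n-1$ and $n$ particles, scaled so that $\|\chi\|_*=\|\Psi\|_*=1$. The matrix element of $[b,H(t)]$ between them is

$$
\mathcal C=q_t(b^\dagger\chi,\Psi)-q_t(\chi,b\Psi).
$$

All potential terms not involving $x$ cancel, as do the terms $F\nabla_j\chi^*\cdot\nabla_j\Psi$. With integrals taken over $(x,X)$, there remains

$$
\begin{aligned}
\sqrt{N/n}\;\mathcal C={}&\int\chi^*F\big[\nabla\xi^*\cdot\nabla_x+\xi^*(|x|^2+W)\big]\Psi\\
&+\sum_j\int\xi^*\chi^*\big[\sigma_j\nabla f_j\cdot(\nabla_x-\nabla_j)+v_jF\big]\Psi\\
&+\sum_j\int\xi^*\sigma_j(\nabla f_j\cdot\nabla_j\chi^*)\Psi .
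\end{aligned} \tag{16}
$$

*The first and third lines.* In the first line, $F$ can be replaced by one at a cost $CN^{-1/2}$. For the third, let $I_j$ be the indicator of $|x-x_j|<\ell$. By Eqs. (10) and (12),

$$
\sum_j\int|\nabla f_j|\big(|\chi|+|\nabla_j\chi|\big)|\Psi|
\le C\Big(\sum_j\int I_j|\Psi|^2\Big)^{1/2}\le C(N\ell^2)^{1/2}=CN^{-1/6}. \tag{17}
$$

*Clusters.* In the second line we replace $\sigma_j$ by one and $F$ by $f_j$. Let $m_j$ count the other members of $X$ within distance $2\ell$ of $x_j$. The $j$th integrand changes only where $I_j=1$ and $m_j\ge1$. There $1\le2m_j/(m_j+1)$, and always $|F-f_j|\le f_j$. The square of the error is thus at most

$$
C\sum_j\int m_j\big(|\nabla f_j|^2+v_jf_j^2\big)|\chi|^2\;\times\;
\sum_j\int\frac{I_j}{m_j+1}\big(|\nabla_x\Psi|^2+|\nabla_j\Psi|^2+v_j|\Psi|^2\big).
$$

In the first factor, integration over $x$ gives $C/N$, while $\sum_j\langle\chi,m_j\chi\rangle\le CN^2\ell^2$ by Eq. (10). This factor is therefore at most $CN^{-1/3}$.

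The second factor is bounded. For the potential term this follows from Eq. (10). For the term with $\nabla_x$, observe that $I_j=1$ implies $m_j+1\ge\sum_kI_k$, so that $\sum_jI_j/(m_j+1)\le1$. In the term with $\nabla_j$ we interchange $x$ and $x_j$. Then $m_j$ counts the $x_k$, $k\ne j$, within $2\ell$ of $x$, and the same inequality applies. The replacement hence costs $CN^{-1/6}$.

*Scattering.* The second line has now become

$$
\sum_j\int\xi^*\chi^*\big[2\nabla f_j\cdot\nabla_x+v_jf_j\big]\Psi-\sum_j\int\xi^*\chi^*\,\nabla f_j\cdot(\nabla_x+\nabla_j)\Psi .
$$

In the last sum we integrate by parts at fixed $x-x_j$, which produces only terms covered by Eq. (17). In the first we use Eq. (12) at fixed $X$, with test function $\xi^*\Psi(\cdot,X)$. Up to one more term covered by Eq. (17), the result is

$$
\frac gN\sum_j\int\xi^*\chi^*\,\eta_\ell(x-x_j)\Psi .
$$

*Smoothing.* Finally we replace $\eta_\ell$ by $\eta_L$, where $\ell\le L\le1$. By Eq. (11), $\eta_\ell-\eta_L=\Delta\Gamma$ with $\Gamma$ supported in $\ell/2\le|x|\le L$ and $|\nabla\Gamma|\le C|x|^{-2}$. Consequently $\int|\nabla\Gamma|^2\le C/\ell$, and

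$$
\int dx\,|\nabla\Gamma(x)|\,|\nabla\Gamma(x-y)|\le\frac C{|y|}\,1_{\{|y|\le2L\}}\le\frac{2CL}{|y|^2}.
$$

Separating diagonal from off-diagonal terms and using Eq. (10), we find

$$
\int\Big|\frac1N\sum_j\nabla\Gamma(x-x_j)\Big|^2|\chi|^2\le C\Big(\frac1{N\ell}+L\Big).
$$

After one integration by parts in $x$, the replacement therefore costs $C(N^{-1/6}+L^{1/2})$.

To collect these estimates, introduce

$$
Y_L(t)=N^{-1/2}\hat\psi\big((h_0+W)\xi\big)+gN^{-3/2}\iint dx\,dy\;\xi^*(x)\eta_L(x-y)\,\hat\psi^\dagger(y)\hat\psi(y)\hat\psi(x). \tag{18}
$$

We have shown, with $C$ independent of $L$, that

$$
\big|\mathcal C-\langle\chi,Y_L(t)\Psi\rangle\big|\le C\big(N^{-1/6}+L^{1/2}\big)\|\chi\|_*\|\Psi\|_* . \tag{19}
$$

Taking $L=1$ also gives $|\mathcal C|\le C\|\chi\|_*\|\Psi\|_*$. Both bounds extend to vectors occupying several sectors. No relation between $\chi$ and $\Psi$ has been used, and this is what permits different particle numbers to be compared.

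### D. The limit $N\to\infty$

To treat all vectors and times at once, we let $\lim$ denote the limit along a fixed free ultrafilter. The final result will not depend on the ultrafilter, and will therefore be an ordinary limit.

Call a sequence $\Theta=(\Theta_N)$ of Fock-space vectors *admissible* if $\|\Theta_N\|_*$ is bounded and only sectors with $|n-N|\le k$ are occupied, for some $k$ independent of $N$. Equip these sequences with the scalar product $\lim\langle\Theta_N,\Theta_N'\rangle$, divide out null vectors, and complete. This gives a Hilbert space $\mathcal K$. Since $\|\partial_tH\|\le CN$, both $U(t)$ and its inverse preserve admissibility, so $U(t)$ induces a unitary operator $\mathcal U(t)$ on $\mathcal K$.

By Eq. (15), the operator $b_m$ belonging to $\xi=e_m$ induces a contraction $z_m$ on $\mathcal K$. By Eq. (14) and the canonical commutation relations, all $z_m$ and $z_m^\dagger$ commute. Let $\mathsf E$ be their joint spectral measure, and put $\nu_\Theta=\langle\Theta,\mathsf E(\cdot)\Theta\rangle$. We identify a point $(z_m)$ of the joint spectrum with $u=\sum_mz_me_m$.

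Since $v\ge0$, every admissible $\Theta$ satisfies

$$
\int\|u\|_\Sigma^2\,d\nu_\Theta=\sum_m\epsilon_m\|z_m\Theta\|^2\le\lim\|\Theta_N\|_*^2 . \tag{20}
$$

The same energy bound limits the fraction of particles outside the first $M$ modes to $C/\epsilon_M$. As $\sum_{m\le M}z_m^\dagger z_m\le1$, it follows that $\mathsf E$ is carried by normalized $u\in\Sigma$. For the initial sequence $\Psi=(\Psi_N)$, comparison of moments with Eq. (7) gives $\nu_\Psi=\nu$.

*A fourth moment.* Suppose in addition that $\|H^0\Theta_N\|\le C'N$, and let $K=\sum_{m\le M}\epsilon_m|z_m|^2$. Apply Eq. (20) to $z_m\Theta$, and then move $b_m$ through $q$ using $\mathcal C=O(1)$:

$$
\int K^2d\nu_\Theta\le\lim\sum_{m\le M}\frac{\epsilon_m}Nq(b_m\Theta_N,b_m\Theta_N)
=\lim\sum_{m\le M}\frac{\epsilon_m}N\langle b_m^\dagger b_m\Theta_N,H^0\Theta_N\rangle
\le C'\Big(\int K^2d\nu_\Theta\Big)^{1/2}.
$$

Letting $M\to\infty$ yields

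$$
\int\|u\|_\Sigma^4\,d\nu_\Theta\le C'^2 . \tag{21}
$$

Sequences with $\|H^0\Theta_N\|=O(N)$ are dense in $\mathcal K$, by a spectral cutoff of $H^0/N$. The property is also preserved in time, because $\frac d{dt}U^\dagger HU=U^\dagger(\partial_tH)U$.

*Transport of the measure.* Take such a sequence, normalized, and put $\Theta_N(t)=U(t)\Theta_N$ and $\nu_t=\nu_{\mathcal U(t)\Theta}$. Represent a monomial $P$ in the $z_m,z_m^*$ by a product $\hat P=B_1\cdots B_k$ of the corresponding $b_m,b_m^\dagger$. Telescoping gives

$$
i\frac d{dt}\langle\Theta_N(t),\hat P\Theta_N(t)\rangle=\sum_{l=1}^k\big[q_t(B_l^\dagger\chi_l,\chi_l')-q_t(\chi_l,B_l\chi_l')\big],
$$

where $\chi_l=(B_1\cdots B_{l-1})^\dagger\Theta_N(t)$ and $\chi_l'=B_{l+1}\cdots B_k\Theta_N(t)$. These vectors have bounded $\|\cdot\|_*$ by Eq. (15), so Eq. (19) or its complex conjugate applies to each term. In particular, expectation values of polynomials are Lipschitz in $t$ uniformly in $N$. They therefore converge uniformly in $t$, and $\lim$ commutes with their time integrals.

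For fixed $L$, truncate each field in Eq. (18) to the first $M$ modes. The kernel $\xi^*(x)\eta_L(x-y)$ is bounded, so the matrix elements change by at most $C_L\epsilon_M^{-1/2}$. Only polynomials then remain. We integrate over time and take successively $N\to\infty$, $M\to\infty$ and $L\to0$. The last two limits follow by dominated convergence from Eq. (20) and

$$
|\langle\xi,(\eta_L*|u|^2)u\rangle|\le C\|u\|_3^3\le C\|u\|_\Sigma^{3/2}.
$$

The outcome is the integrated form of the Liouville equation

$$
\frac d{dt}\int P\,d\nu_t=\int\sum_m\Big(Z_m\frac{\partial P}{\partial z_m}+Z_m^*\frac{\partial P}{\partial z_m^*}\Big)d\nu_t,\qquad
Z_m=-i\big\langle e_m,(h_0+W+g|u|^2)u\big\rangle . \tag{22}
$$

Each $Z_m$ is integrable with respect to $d\nu_t\,dt$, and $|z_m|\le1$. Polynomial approximation hence extends Eq. (22) to all $C^1$ functions of finitely many coordinates.

We solve Eq. (22) by the strategy of Ref. [21], using the superposition principle of Ambrosio and Trevisan [22]. That principle concerns a weakly continuous family of probability measures $\nu_t$ on $\mathbb R^{\mathbb N}$ which solves a continuity equation against smooth functions of finitely many coordinates, each velocity component being integrable for $d\nu_t\,dt$. It states that $\nu_t$ is the time-$t$ marginal of a probability measure on paths whose coordinates are absolutely continuous and obey the associated differential equations.

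Here those equations are $\dot z_m=Z_m$, which is Eq. (2). By Eq. (21) and Fubini's theorem, almost every path lies in $L^4_t\Sigma\cap L^\infty_tL^2$. It also starts in $\Sigma$. By the uniqueness shown in Sec. II A, it equals $S_tu_0$.

Thus $\nu_{\mathcal U(t)\Theta}(B)=\nu_\Theta(S_t^{-1}B)$ for every Borel set $B$ and a dense set of vectors $\Theta$. Both sides are bounded quadratic forms in $\Theta$. Since superpositions of different particle numbers are admissible, polarization gives an operator identity on all of $\mathcal K$:

$$
\mathcal U^\dagger(t)\,\mathsf E(B)\,\mathcal U(t)=\mathsf E(S_t^{-1}B). \tag{23}
$$

It follows that $N^{-1/2}\hat\psi_{\rm H}(\xi,t)$ acts on $\mathcal K$ as $\int\langle\xi,S_tu\rangle\,d\mathsf E(u)$. This holds first for $\xi=e_m$ by Eq. (14), and then for all $\xi\in L^2$ by approximation in operator norm. Multiplying such operators and taking the expectation in $\Psi$, we obtain:

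> **Statement A.** *Assume Eqs. (6) and (7). For all $\xi_l\in L^2$ and all $t_l\in[0,T]$, in any temporal order,*
>
> $$
> N^{-k/2}\big\langle\Psi_N,\hat\psi^\sharp_{\rm H}(\xi_1,t_1)\cdots\hat\psi^\sharp_{\rm H}(\xi_k,t_k)\Psi_N\big\rangle\longrightarrow\int\prod_{l=1}^k\langle\xi_l,S_{t_l}u\rangle^\sharp\,d\nu(u). \tag{24}
> $$
>
> *Each $\sharp$ is either absent, or denotes the adjoint on the left and the complex conjugate on the right.*

## III. Stiffness with and without a condensate

### A. The limiting criterion

Truncating $N^{-1/2}\hat\psi_{\rm H}(x,t)\Psi_N$ to $M$ modes in $x$ changes it by at most $C\epsilon_M^{-1/2}$ in $L^2$. Statement A therefore implies, for each $t$ and in $L^1(\mathbb R^3)$,

$$
G_N(\cdot,t)\to G_t=\int u_0^*u_t\,d\nu,\qquad\rho_N(\cdot,t)\to\rho_t=\int|u_t|^2d\nu . \tag{25}
$$

Because $|\Phi_N|^2\le\rho_N$, the candidate converges to $\Phi_t=e^{-i\gamma}G_t/\sqrt{\rho_0}$ in $L^2(\{\rho_0>0\})$. By dominated convergence, $\mathcal D_N\to\int_0^T\!\int(\sqrt{\rho_0\rho_t}-|G_t|)$.

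Now use Lagrange's identity

$$
\rho_0\rho_t-|G_t|^2=\frac12\iint|u_tu_0'-u_t'u_0|^2\,d\nu(u)\,d\nu(u').
$$

The $L^1$ norm of $u_tu_0'-u_t'u_0$ is continuous in $t$, $u_0$ and $u_0'$. Hence the evolution is $t$-coherent if and only if

$$
u_t(x)\,u_0'(x)=u_t'(x)\,u_0(x)\quad\text{for almost every }x, \tag{26}
$$

for all $t\in[0,T]$ and all $u_0,u_0'$ in the support of $\nu$ in $\Sigma$. Stiffness thus requires the ratio of any two members of the ensemble to be independent of time. Condensation requires it to be independent of position as well.

For a state condensed in $\varphi_0$, Eq. (26) holds trivially, and $G_t=\varphi_0^*\varphi_t$. A single subsidiary state $\chi_N=N^{-1/2}\hat\psi(\varphi_0)\Psi_N$ then suffices, since expanding the square and applying Eq. (24) gives

$$
\int dx\,\big\|N^{-1/2}\hat\psi(x)U(t)\Psi_N-\varphi_t(x)\,U(t)\chi_N\big\|^2\longrightarrow1-2+1=0 . \tag{27}
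$$

> **Statement B.** *A state which obeys Eq. (6) and is condensed in $\varphi_0$ is $t$-coherent for every $W$, and satisfies Eq. (27). With $e^{-i\gamma}=\varphi_0/|\varphi_0|$, its candidate amplitude converges in $L^2(\{\varphi_0\ne0\})$ to the solution $\varphi_t$ of Eq. (2), including the global phase.*

### B. The equation obeyed by a stiff amplitude

Consider next an arbitrary $t$-coherent evolution, and take $\gamma=0$. Let $\Omega$ be an open set on which $\rho_0$ is locally bounded away from zero. Assume $\int\|u\|_4^4\,d\nu<\infty$. By Eq. (21), this is automatic if $\|H^0\Psi_N\|=O(N)$.

We regard $x\mapsto u_t(x)$ as an $H^1$ function with values in $L^2(\nu)$. Then $w=u_0/\sqrt{\rho_0}$ is a field of unit vectors in $L^2(\nu)$, locally of class $H^1$ on $\Omega$. Equation (26) states that $u_t=w\Phi_t$. Define

$$
A=-i\int w^*\nabla w\,d\nu,\qquad Q=\int|\nabla w-iAw|^2d\nu,\qquad g_2=\int|w|^4d\nu . \tag{28}
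$$

These real fields are determined by the initial state. For $\zeta\in C_c^\infty(\Omega)$ we have

$$
\nabla(w\zeta)=w(\nabla+iA)\zeta+\zeta(\nabla w-iAw),
$$

and likewise with $\Phi_t$ in place of $\zeta$. The two terms are orthogonal in $L^2(\nu)$. Hence $(\nabla+iA)\Phi_t$ and $\sqrt Q\,\Phi_t$ are square integrable, and

$$
\int\nabla(w\zeta)^*\cdot\nabla u_t\,d\nu=\big[(\nabla+iA)\zeta\big]^*\cdot(\nabla+iA)\Phi_t+Q\,\zeta^*\Phi_t .
$$

We test Eq. (2) with $w\zeta$, which lies in $\Sigma$ for almost every $u_0$, integrate in time, and average over $\nu$. Fubini's theorem applies because Eq. (9) bounds $\int(\|u_t\|_\Sigma^2+\|u_t\|_4^4)\,d\nu$ on $[0,T]$. The kinetic term has just been computed. The other terms follow from $\int w^*u_t\,d\nu=\Phi_t$ and $\int w^*|u_t|^2u_t\,d\nu=g_2|\Phi_t|^2\Phi_t$.

> **Statement C.** *If the evolution is $t$-coherent and $\int\|u\|_4^4\,d\nu<\infty$, the limiting candidate with $\gamma=0$ satisfies, weakly on $\Omega$,*
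>
> $$
> i\partial_t\Phi=\Big[(-i\nabla+A)^2+|x|^2+W+Q+g\,g_2|\Phi|^2\Big]\Phi , \tag{29}
> $$
>
> *with the time-independent fields (28).*

Here $A$ is a Berry connection, $Q$ the trace of a quantum metric, and $g_2\ge1$ the second-order coherence of the ensemble. Vector and geometric potentials of this form are familiar from the exact factorization of molecular and many-electron wave functions [23]. There they evolve in time and do not furnish a closed equation. Stiffness freezes them.

If $\Omega$ is connected and has full measure, $Q$ vanishes identically only for condensed states. Indeed, $Q=0$ means $\nabla w=iAw$. The projector onto $w(x)$ then has zero gradient, so almost every $u_0$ is a multiple of one fixed orbital. Conversely, a condensed state has $Q=0$ and $g_2=1$, and the choice of $\gamma$ in Statement B removes $A$.

### C. Case study: Two fragmented states

In this subsection $v$ is integrable. For orthonormal $\phi_1,\dots,\phi_p\in\Sigma$, consider

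$$
\Psi_N=p^{-1/2}\big(\phi_1^{\otimes N}+\dots+\phi_p^{\otimes N}\big). \tag{30}
$$

Since $\int v_N=N^{-1}\int v$, this state obeys Eq. (6). Its measure $\nu$ gives equal weight to the $p$ circles through the $\phi_l$, so its condensate fraction is $1/p$. We write $r_1,r_2,r_3$ for the Cartesian components of $x$, and $r_1+ir_2=r_\perp e^{i\vartheta}$.

*Opposite vortices.* Take $\phi_\pm\propto r_\perp e^{\pm i\vartheta}e^{-|x|^2/2}$ and any $W=W(r_\perp,r_3,t)$. Rotation symmetry, reflection symmetry and uniqueness give $S_t\phi_\pm=\phi(r_\perp,r_3,t)e^{\pm i\vartheta}$ with one and the same $\phi$. Equation (26) is fulfilled.

This state has condensate fraction $1/2$, yet it is $t$-coherent under every axially symmetric drive. Equation (29) holds with $A=0$, $Q=r_\perp^{-2}$ and $g_2=1$. The choice $\gamma=\pm\vartheta$ would still produce a solution of Eq. (2), although one carrying an azimuthal current which the gas does not have. The next example removes this possibility.

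*Three nodal planes.* Let $W=0$. Minimize $\|\phi\|_\Sigma^2+\frac g2\|\phi\|_4^4$ over real normalized functions which are odd in $r_1$ and even in $r_2,r_3$. A minimizer $\phi_1$ exists by compactness, and may be replaced by ${\rm sgn}(r_1)|\phi_1|$. It solves $(h_0+g\phi_1^2)\phi_1=\mu\phi_1$ on $\mathbb R^3$ and is smooth. By the strong maximum principle and Hopf's lemma, it is positive for $r_1>0$, and

$$
\phi_1=c\,r_1+O(|x|^2),\qquad c>0 .
$$

Define $\phi_2$ and $\phi_3$ by cyclic permutation of the coordinates. The three orbitals are orthogonal by parity, and each evolves with the same factor $e^{-i\mu t}$. The state (30) with $p=3$ is thus $t$-coherent, and

$$
\Phi_t=e^{-i\mu t}e^{-i\gamma}\sqrt{\rho_0},\qquad\rho_0=\tfrac13\big(\phi_1^2+\phi_2^2+\phi_3^2\big)=\tfrac13c^2|x|^2+O(|x|^3).
$$

The density is positive except at the origin.

Suppose this $\Phi_t$ solved Eq. (2), even in the sense of distributions. Then $(h_0+g\rho_0-\mu)\Phi_0=0$. The coefficients are smooth, so $\Phi_0$ is smooth, and it vanishes at the origin. Its differential there is a real-linear map $\mathbb R^3\to\mathbb C$, which must annihilate some direction. Along that direction $|\Phi_0|^2=O(|x|^4)$, contradicting the expansion of $\rho_0$.

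> **Statement D.** *For every integrable $v$ in our class there are $t$-coherent states obeying Eq. (6) whose limiting candidate amplitude violates the Gross-Pitaevskii equation for every measurable phase $\gamma$.*

For $v=0$ this can be checked by hand, and the stiffness is exactly one at every finite $N$. Then $\phi_l\propto r_le^{-|x|^2/2}$, and $\Phi_t\propto e^{-5it}|x|e^{-|x|^2/2}$ for $\gamma=0$. This function solves Eq. (29) with $Q=2/|x|^2$, the centrifugal barrier of a $p$ wave.

### D. Weak test pulses

We now show that such exceptions are always unstable. Fix a background potential $W_0$ and a real pulse shape $s\in C^1[0,T]$, not identically zero. For instance, $s$ may be the sinusoid with Gaussian envelope used in Ref. [1]. Consider

$$
W(x,t)=W_0(x,t)+s(t)\kappa(x).
$$

The profile $\kappa$ ranges over the separable Banach space $C_0^1$ of real $C^1$ functions which vanish at infinity together with their gradient. For a given sequence of initial states, let $\mathcal Z$ be the set of profiles giving $t$-coherent evolution.

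By Eq. (26) and continuous dependence, $\mathcal Z$ is closed. Along any straight line in $C_0^1$, each $L^1$-valued function $u_tu_0'-u_t'u_0$ is real analytic, by Sec. II A. A line therefore either lies in $\mathcal Z$ or meets it in a set without accumulation points. In particular, if $\mathcal Z$ has an interior point, then $\mathcal Z=C_0^1$. We show that this forces any two orbitals $u_0,u_0'$ in the support of $\nu$ to be proportional.

*Passage to a uniform force.* Take $\kappa=\theta(x/M)\,\mathbf k\cdot x$ with $\mathbf k\in\mathbb R^3$. Since $|W|+|\partial_tW|\le C(1+|x|)$ uniformly in $M$, Eq. (9) and Gronwall's inequality bound both solutions in $L^\infty_t\Sigma$. Equation (2) then bounds their time derivatives in the dual space $\Sigma'$.

By the Arzelà-Ascoli theorem, a subsequence converges in $C([0,T];L^2)$ as $M\to\infty$, and by interpolation also in $C([0,T];L^3)$. The limits $u,u'\in L^\infty_t\Sigma$ solve Eq. (2) with the potential $W_0+s(t)\,\mathbf k\cdot x$, and they still obey Eq. (26).

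*The moving frame.* In a harmonic trap, a uniform force can be transformed away [24]. Write

$$
u_t(x)=e^{i[p(t)\cdot x+\beta(t)]}\,\tilde u_t\big(x-y(t)\big), \tag{31}
$$

where $y$, $p$ and $\beta$ vanish initially and satisfy

$$
\dot y=2p,\qquad\dot p=-2y-s\,\mathbf k,\qquad\dot\beta=|y|^2-|p|^2 .
$$

Substitution shows that $\tilde u$ solves Eq. (2) with the potential $W_0(x+y(t),t)$. The same transformation applies to $u'$. The displacement is

$$
y(t)=-J(t)\,\mathbf k,\qquad J(t)=\int_0^t\sin[2(t-t')]\,s(t')\,dt' .
$$

*Rapid displacement.* Let $t_*=\inf\{t:s(t)\ne0\}<T$. As $\ddot J+4J=2s$, there are times $t_m\downarrow t_*$ with $J(t_m)\ne0$. Given any $y_0\in\mathbb R^3$, choose $\mathbf k=-y_0/J(t_m)$, so that $y(t_m)=y_0$. The common phase in Eq. (31) cancels from Eq. (26), leaving

$$
\tilde u_{t_m}(x-y_0)\,u_0'(x)=\tilde u'_{t_m}(x-y_0)\,u_0(x).
$$

The values $u_*,u_*'$ of the two solutions at $t_*$ do not depend on $\mathbf k$. Neither do the suprema of the shifted potential and of its gradient. Local existence and uniqueness therefore bound $\tilde u$ in $\Sigma$, and $\partial_t\tilde u$ in $\Sigma'$, on a fixed interval following $t_*$, uniformly in $\mathbf k$. Interpolation gives

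$$
\|\tilde u_{t_m}-u_*\|_2\le C(t_m-t_*)^{1/2}\to0,
$$

and likewise for $\tilde u'$. Hence, for every $y_0$ and almost every $x$,

$$
u_*(x-y_0)\,u_0'(x)=u_*'(x-y_0)\,u_0(x).
$$

By Fubini's theorem this says $u_*\otimes u_0'=u_*'\otimes u_0$. All four orbitals have norm one, so $u_0'$ is proportional to $u_0$. Together with Statement B, this proves:

> **Statement E.** *Assume Eqs. (6) and (7), and fix any $W_0$ and any pulse shape $s\not\equiv0$. The following are equivalent:*
>
> 1. *The initial state is condensed.*
> 2. *The evolution is $t$-coherent for every $W$.*
> 3. *The evolution is $t$-coherent for $W_0+s\kappa$, for all $\kappa$ in some nonempty open subset of $C_0^1$.*
>
> *If the state is not condensed, an open dense set of profiles $\kappa$ destroys $t$-coherence. For each such profile, $\lambda\kappa$ does so for all real amplitudes $\lambda$ outside a discrete set.*

There is also a version at finite $N$, in which the test pulses do not depend on the state. Let $\kappa_1,\kappa_2,\dots$ be dense in an arbitrarily small ball of $C_0^1$, and fix $E$ and $\varepsilon>0$.

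Suppose that for every $m$ there were a state with $N\ge m$ particles which obeys Eq. (6), has $\mathcal D_N\le1/m$ for each of $\kappa_1,\dots,\kappa_m$, and has condensate fraction at most $1-\varepsilon$. Along a subsequence Eq. (7) holds. The resulting closed set $\mathcal Z$ contains every $\kappa_l$, and hence the whole ball. Statement E then gives condensation, a contradiction.

> **Corollary.** *There is an integer $m$ with the following property. Every state of $N\ge m$ particles which obeys Eq. (6), and has defect $\mathcal D_N\le1/m$ under each of the $m$ pulses $s\kappa_1,\dots,s\kappa_m$, has condensate fraction above $1-\varepsilon$.*

## IV. Discussion

The construction of Ref. [1] does what it was designed to do when a condensate is present. It recovers the Gross-Pitaevskii solution from states of sharp particle number, with the correct coupling constant and with the phase that the reduced density matrices leave open. The initial state need not be a product state, and its energy per particle need not approach the Gross-Pitaevskii value.

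As a criterion, however, maximum stiffness under a single drive is insufficient. It expresses that the normalized spatial coherence of the gas is frozen, whatever that coherence initially is, and it leads to Eq. (29). Requiring stiffness to persist under weak pulses removes the exceptions. The resulting condition is necessary and sufficient for condensation, so that condensation and Eq. (2) both follow from a dynamical hypothesis.

Statement B also excludes a loss of $t$-coherence at fixed time in the limit $N\to\infty$, however irregular the solution of Eq. (2) may be. The argument of Sec. II D applies equally to the two-mode junction of Ref. [1], with the exact commutator in place of Eq. (19). This is the familiar classical limit of Ref. [11]. The sudden drop of stiffness computed in Ref. [1] for $N=10^3$ and $10^4$ therefore cannot persist for arbitrarily large $N$ at a fixed pulse, contrary to the expectation expressed there. This does not conflict with the numerical data, since dynamical instability can make the convergence extremely slow.

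Our proof supplies no rate of convergence in Statement A, and no explicit value of $m$ in the Corollary. It also says nothing about intervals which grow with $N$. Quantitative estimates of this kind would be needed to predict the lifetime of $t$-coherence at a given particle number.

## References

[1] B. Gertjerenken and M. Holthaus, arXiv:1508.04117.

[2] B. Gertjerenken and M. Holthaus, arXiv:1507.07533.

[3] E. M. Lifshitz and L. P. Pitaevskii, *Statistical Physics, Part 2*, § 26 (Butterworth-Heinemann, Oxford, 2002).

[4] L. Erdős, B. Schlein, and H.-T. Yau, J. Amer. Math. Soc. **22**, 1099 (2009); Ann. of Math. **172**, 291 (2010).

[5] P. Pickl, Rev. Math. Phys. **27**, 1550003 (2015).

[6] N. Benedikter, G. de Oliveira, and B. Schlein, Comm. Pure Appl. Math. **68**, 1399 (2015).

[7] C. Brennecke and B. Schlein, Anal. PDE **12**, 1513 (2019).

[8] P. Pickl, arXiv:0808.1178.

[9] C. Caraci, J. Oldenburg, and B. Schlein, arXiv:2308.11687.

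[10] T. Chen, C. Hainzl, N. Pavlović, and R. Seiringer, Comm. Pure Appl. Math. **68**, 1845 (2015).

[11] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[12] Z. Ammari and F. Nier, J. Math. Pures Appl. **95**, 585 (2011).

[13] J. Fröhlich, A. Knowles, B. Schlein, and V. Sohinger, Adv. Math. **353**, 67 (2019).

[14] P. T. Nam, R. Zhu, and X. Zhu, arXiv:2608.26477.

[15] R. L. Hudson and G. R. Moody, Z. Wahrscheinlichkeitstheorie verw. Gebiete **33**, 343 (1976); M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. **254**, 570 (2014).

[16] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[17] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).

[18] T. Cazenave, *Semilinear Schrödinger Equations*, Sec. 9.2 (American Mathematical Society, Providence, 2003); R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[19] E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation*, Appendix C (Birkhäuser, Basel, 2005).

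[20] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[21] Z. Ammari and Q. Liard, arXiv:1602.06716; Z. Ammari, Q. Liard, and C. Rouffort, arXiv:1802.09041.

[22] L. Ambrosio and D. Trevisan, Anal. PDE **7**, 1179 (2014), Theorem 7.1.

[23] A. Abedi, N. T. Maitra, and E. K. U. Gross, Phys. Rev. Lett. **105**, 123002 (2010); J. Kocák, E. Kraisler, and A. Schild, arXiv:2010.14885.

[24] J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
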